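\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Insert}{\mathsf{Insert}}
\newcommand{\Extract}{\mathsf{ExtractMin}}
\newcommand{\view}{\mathsf{Access}}
\newcommand{\wh}{\widehat}

\title{Worst-Case Differentially Oblivious Priority Queues\\ and the Memory--Privacy Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the cost of an exact online $(\eps,\delta)$-differentially oblivious priority queue depends on its private memory and privacy parameters. For $T$ operations and $M$ private words, let $\Delta=\min\{T,\eps^{-1}\ln(1+\eps/\delta)\}$. In the balls-and-bins model, with $\eps\le1$ and $\delta=o(1)$, we show that the optimal number of probes per operation is
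\[
\Theta\bigl(\log_M T+\log^+(\Delta/M)\bigr)
\]
whenever $M\le T^{1/\log\log T}$, and for larger $M$ unless $M$ is within a polylogarithmic factor of $\Delta$. In that window the formula holds up to an additive $O(\log\log T)$, and we prove that this term is sometimes necessary. The upper bound holds for every operation on every execution. The lower bounds hold for expected amortized cost.

In particular, the $O(\log T/\log\log T)$ expected amortized work of Guo, Hong, and Li can be attained in the worst case, with $\log^\gamma T$ private words for any constant $\gamma>0$, with linear server space, and with $1/\eps$ and $\log(1/\delta)$ as large as $T^{1/\log\log T}$.
\end{abstract}

\section{Introduction}

A priority queue stores records and repeatedly returns the one of least priority. When the queue is kept on an untrusted server, the addresses it touches can disclose the order of its records, even if their contents are encrypted. A fully oblivious queue prevents this. Over $T$ operations it can run in $O(\log T)$ amortized time~\cite{Shi,JLS,TV}, and with small private memory it cannot do better~\cite{JLN}.

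Differential obliviousness (DO), introduced by Chan, Chung, Maggs, and Shi~\cite{CCMS}, asks only that the addresses be differentially private with respect to a change in one operation. Guo, Hong, and Li~\cite{GHL} recently showed that this relaxation helps for integer priorities. For constant $\eps$ and $\delta=\exp(-\Theta(\log^2T))$, their exact queue uses $O(\log^{14}T)$ private words and $O(\log T/\log\log T)$ expected amortized work. They also prove that $\Omega(\log_MT)$ probes per operation are needed with $M$ private words and opaque payloads.

In their construction a single operation can take $\Omega(T)$ time. Their extension to other privacy parameters uses more than $\eps^{-1}\log(1/\delta)\log^7T$ private words, and their lower bound does not grow as privacy becomes stricter. They ask whether the private memory can be reduced and whether worst-case bounds are possible. We consider a question that includes both.
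\begin{center}
\em What is the optimal cost of a DO priority queue as a function of $T$, $M$, $\eps$, and $\delta$,\\ and can every operation meet it?
\end{center}

\subsection{Our Contributions}

Write $\log^+x=\max\{0,\log x\}$, and define
\[
\Delta=\min\Bigl\{T,\ \frac1\eps\ln\Bigl(1+\frac\eps\delta\Bigr)\Bigr\},\qquad
\Gamma=\log_MT+\log^+\frac{\Delta}{M},
\]
with $\Delta=T$ when $\delta=0$.

\begin{theorem}[Upper bound, informal]
There is a constant $c$ such that, for all $\eps\le1$, all $\delta$, and all $M$ above a constant, some exact $(\eps,\delta)$-DO priority queue with $M$ private words makes
$O(\log_MT+\log^+(\Delta\log^cT/M))$ probes per operation in the worst case. If $M$ is at most polylogarithmic, this also bounds the total work of each operation.
\end{theorem}

\begin{theorem}[Lower bounds, informal]
For $\eps\le1$ and $\delta=o(1)$, every exact $(\eps,\delta)$-DO priority queue in the balls-and-bins model makes $\Omega(\Gamma)$ expected amortized probes. For $\eps=\delta=1/M=T^{-1/2}$ it makes $\Omega(\log\log T)$, although $\Gamma=O(1)$.
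\end{theorem}

The optimal cost therefore always lies between $\Omega(\Gamma)$ and $O(\Gamma+\log\log T)$. It equals $\Theta(\Gamma)$ except possibly when $M>T^{1/\log\log T}$ and $\Delta/\log T<M<\Delta\log^cT$. The second lower bound shows that some exception is unavoidable. We do not determine the cost at every point of this window.

Table~\ref{tab} compares the two constructions at the cost $O(\log T/\log\log T)$. Our bounds characterize when that many probes suffice: this happens if and only if $M\ge\log^{\Omega(1)}T$ and $\Delta\le M\cdot T^{O(1/\log\log T)}$.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
 & Main theorem of \cite{GHL} & This paper\\
\midrule
Type of work bound & expected amortized & worst case\\
Private words & $O(\log^{14}T)$ & $\log^\gamma T$, any constant $\gamma>0$\\
$1/\eps$ & $O(1)$ & $T^{O(1/\log\log T)}$\\
$\log(1/\delta)$ & $O(\log^2T)$ & $T^{O(1/\log\log T)}$\\
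Server words & $O(T\log T/\log\log T)$ & $O(T)$\\
\bottomrule
\end{tabular}
\caption{Exact DO priority queues with $O(\log T/\log\log T)$ total work per operation.}
\label{tab}
\end{table}

\section{Preliminaries}

The queue starts empty and receives at most $T$ operations online. The operation $\Insert(p,v)$ adds a record with priority $p\in[U]$ and payload $v$, where $U=T^{O(1)}$. The operation $\Extract$ removes and returns a record of least priority, the oldest in case of a tie. It returns $\bot$ on an empty queue. A queue is \emph{exact} if it answers correctly on every execution.

The \emph{key} of a record is its priority followed by the index of its insertion. Keys are distinct integers in $[V]$, where $V=T^{O(1)}$ is a power of two larger than $T$. \emph{Time $t$} is the moment after operation $t$. A record is \emph{live} from its insertion until its extraction. A \emph{dyadic interval} is a set of operations $(i2^j,(i+1)2^j]$ with $i,j\ge0$. Logarithms are binary, and $z_+=\max\{z,0\}$.

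\subsection{Computation model and access patterns}

We use the model of~\cite{GHL}. A client with $M$ private words of $w=\Theta(\log T)$ bits accesses a passive server. A \emph{probe} reads or writes one server word. The \emph{trace} $\view(\sigma)$ of an operation sequence $\sigma$ lists the addresses and types of the probes, grouped by operation. \emph{Total work} counts probes and the client's word operations, which include multiplication and drawing a random word. In the \emph{balls-and-bins model}, a payload is an opaque one-word token. It can be moved, copied, or discarded, and it must be in private memory to be returned. Arrays may contain \emph{blanks}, which sort after all other entries.

\begin{lemma}[Integer sets~\cite{PT}]\label{lem:sets}
A set of $n$ word-sized keys can be stored deterministically in $O(n)$ words so that insertion, deletion, rank, and selection take $O(1+\log n/\log w)$ time each.
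\end{lemma}

A \emph{step} is a probe, a word operation, or an operation on such a set in private memory. The number of steps always bounds the number of probes. When $M\le\log^{O(1)}T$, it also bounds the total work up to a constant factor.

\subsection{Obliviousness and differential obliviousness}

\begin{definition}[\cite{CCMS,GHL}]
Two sequences of equal length are \emph{neighbors} if they differ in at most one operation, possibly in its type. A queue is \emph{$(\eps,\delta)$-DO} if, for all neighbors $\sigma,\sigma'$ and all sets $A$ of traces,
\[
\Pr[\view(\sigma)\in A]\le e^\eps\Pr[\view(\sigma')\in A]+\delta.
\]
\end{definition}

We use two standard properties of differential privacy~\cite{DR}. Postprocessing preserves it, and the parameters of independent mechanisms add.

A subroutine is \emph{oblivious} if its input length and public arguments determine its number of steps, which steps are probes, and the addresses and types of those probes. Private branches are always padded to equal length.

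\begin{lemma}[{Compaction and selection~\cite{OptORAMa,LSX}; see \cite[Section 2]{TV}}]\label{lem:select}
With $O(1)$ private words, deterministic oblivious algorithms can permute an array of $n$ entries in $O(n)$ steps so that (a) all marked entries come first, or (b) the $k$ smallest entries come first, for a public $k$.
\end{lemma}

\begin{lemma}[Sorting]\label{lem:sort}
For $m\ge2$, a deterministic oblivious algorithm sorts $n$ entries in $O(n(1+\log_mn))$ steps, using $O(m)$ private words and $O(n)$ server words. It treats payloads as opaque.
\end{lemma}

The probe bound in Lemma~\ref{lem:sort} is known from networks of $m$-sorters~\cite{AKS,Chv}. Since we also charge for computing addresses, Appendix~\ref{app:sort} gives an explicit algorithm.

\section{Overview}

The queue of~\cite{GHL} holds the front of every sorted segment in private memory, and each front must be longer than the noise. We remove this dependence by separating three tasks. Time is divided into \emph{epochs} of $B$ operations, where $B$ is roughly $\Delta\log^cT$.

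The first task is to answer operations, given a snapshot of the $3B$ smallest live records once per epoch. Fully oblivious selection derives smaller and more recent snapshots from larger and older ones, until they fit in private memory. This costs $O(1+\log^+(B/M))$ per operation.

The second task is to publish the rank of every key with error much less than $B$. As in~\cite{GHL}, we release noisy counts of past insertions and reflect them at zero. We need such counts for all dyadic time intervals, but can afford to sort at only a few scales. A thresholding rule of low sensitivity compresses the sorted intervals enough to cover the scales in between.

The third task is to produce the snapshot for each epoch while sorting only $O(1)$ records per operation. A record inserted at rank about $R$ is not needed for about $R$ operations. It is therefore sorted into a \emph{tile} with the records of similar rank from a time interval of length about $R$. Reading a key range from a tile incurs an overhead equal to the rank error, so no key may be spread over many tiles. Each interval consequently merges a $1/\log T$ fraction of its rank range into one array, called a \emph{sheet}. Exponential weights select this fraction and ensure that each key lies under only $O(\log^2T)$ unmerged tiles.

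Snapshots, tiles, and sheets are never modified after they are built. This lets us build them in the background and obtain worst-case bounds.

For the lower bounds, exactness forces a trace to be able to serve every input on which it can occur. Privacy makes a typical trace possible on inputs at distance about $\Delta$. The trace must then move data at every time scale between $M$ and $\Delta$. A further argument hides an offset along the paths of a binary tree and adds $\Omega(\log\log T)$ scales.

\section{DO Priority Queue Construction}\label{sec:construction}

\begin{theorem}[DO priority queue]\label{thm:main}
Fix the exponent in $U=T^{O(1)}$. There are constants $c$ and $M_0$ such that the following holds for $M_0\le M\le T$, $0<\eps\le1$, and $0\le\delta<1$. There is an exact online $(\eps,\delta)$-DO priority queue in the balls-and-bins model with $M$ private words and $O(T)$ server words. On every execution, each operation makes
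\[
O\Bigl(\log_MT+\log^+\frac{\Delta\log^cT}{M}\Bigr)
\]
probes. If $M\le\log^{O(1)}T$, the same bound holds for the total work of each operation.
\end{theorem}

This section describes the queue. Section~\ref{sec:analysis} completes the proof.

\subsection{Data Structure and Parameters}

Let $\ell=\Theta(\log T)$ be the least power of two with $\ell\ge2+\log V$. Let $s=\ell^{c_0}$ for a sufficiently large integer constant $c_0$. Every exponent hidden in the notation $\ell^{O(1)}$ is independent of $c_0$, so such quantities are at most $s/\ell$. Let $H$ be the least power of two that is at least $\max\{2s\Delta,\sqrt M\}$, and set
\[
Z=4\ell sH,\qquad E=sZ,\qquad B=sE.
\]
Since $\Delta\ge\ln2$, we have $H\ge s$. Let $m$ be the largest power of two that is at most $\min\{B,M/c_1\}$. The queue uses $O(m)$ private words, and the constant $c_1$ makes them fit in $M$ words. Take $M_0=2c_1$. These parameters are part of the client's public input.

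The server holds a \emph{log}. Its entry $t$ contains operation $t$ and the key $e_t$ extracted by it, with $e_t=0$ if no record is extracted.

\paragraph{Jobs.}
Every dyadic interval $I=(a,t]$ with $|I|\ge m$ has a \emph{job}, which is released at time $t$. The interval is \emph{short} if $|I|<B$, \emph{long} if $|I|\ge B$, and an \emph{epoch} if $|I|=B$. Each operation spends a fixed number of steps on jobs, always running the shortest unfinished one. A suspended job keeps its state on the server.

\begin{lemma}[Deadlines]\label{lem:schedule}
Let $W\ge1$. Suppose that, for every dyadic interval $I$, the jobs of the dyadic subintervals of $I$ take at most $W|I|$ steps in total. Then $O(W)$ steps per operation ensure that the job of $I=(a,t]$ finishes by time $t+|I|$. It starts only after the jobs of its proper subintervals have finished.
\end{lemma}

\begin{proof}
The last claim follows from the scheduling rule. We prove the deadline by induction on $t$. Jobs of length at most $|I|$ released before $t$ have deadlines at most $t$, so they have finished. Until the job of $I$ finishes or time $t+|I|$ arrives, the client therefore runs only jobs of length at most $|I|$ released in $[t,t+|I|)$. Their intervals lie in $I$ or in $(t,t+|I|]$, so they need at most $2W|I|$ steps. There are $O(|I|/m)$ of them, and hence $O(|I|/m)$ switches between jobs, each costing $O(m)$ steps. A bit mask of unfinished lengths identifies the next job in constant time.
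\end{proof}

Call $J=(a,b]$ \emph{mature at $t$} if $b+|J|\le t$. A job released at time $t$ may use the results of its subintervals and of all intervals mature at $t$.

\subsection{Queue Operations}\label{sec:ops}

For a power of two $\tau\in[m,B]$ and a multiple $t$ of $\tau$, the \emph{snapshot} $D_\tau(t)$ is an array of the $3\tau$ smallest records live at time $t$, padded with blanks if there are fewer. The snapshot $D_\tau(0)$ is blank. For $t>0$, the job of $(t-\tau,t]$ produces $D_\tau(t)$. Section~\ref{sec:sheets} treats $\tau=B$.

\paragraph{Short jobs.}
Let $\tau<B$. Let $t'$ be the largest multiple of $2\tau$ with $t'\le t-2\tau$, or $0$ if $t<2\tau$. Then $D_{2\tau}(t')$ is available and $t-t'\le3\tau$. A record of $D_\tau(t)$ that was inserted by time $t'$ had rank at most $6\tau$ at that time. Hence every record of $D_\tau(t)$ is in $D_{2\tau}(t')$ or in the log of $(t',t]$.

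A record with key $k$ that is live at time $u\le t$ is still live at time $t$ exactly when
\[
k>e_v\quad\text{for all }v\in(u,t].
\]
Indeed, while it is live only smaller keys are extracted, and its own extraction gives $e_v=k$. The job scans the log of $(t',t]$ backwards with a running maximum of the $e_v$, and then scans $D_{2\tau}(t')$. It copies each live record and writes a blank for every other entry. Lemma~\ref{lem:select} then yields $D_\tau(t)$. The job is oblivious and takes $O(\tau)$ steps.

\paragraph{Insertions and extractions.}
An initially empty private queue answers the first $2m$ operations. For every multiple $t\ge0$ of $m$, another private queue $P_t$ answers the operations in $(t+2m,t+3m]$. It is prepared during $(t+m,t+2m]$ by loading the $3m$ slots of $D_m(t)$ and then replaying operations $t+1,\dots,t+2m$ from the log. Five of these $5m$ items are handled after each operation has been answered and logged, so the replay never overtakes the log.

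At most $3m$ extractions occur in $(t,t+3m]$. Omitting all but the $3m$ smallest records live at time $t$ therefore changes none of their answers. After use, $P_t$ is emptied over the next $m$ operations. With Lemma~\ref{lem:sets}, the private queues take $O(1)$ steps per operation and $O(m)$ private words, and they probe fixed addresses.

If $B>T$, there are no long jobs and the description is complete. For the rest of this section, assume $B\le T$. In particular, $\Delta<T$ and $\delta>0$.

\subsection{Merging and Summary Construction}\label{sec:summaries}

The \emph{code} of operation $t$ is its key if it is an insertion, and $-t$ otherwise. Codes are distinct and lie in $(-V,V]$. Let $F_I(x)$ count the operations of $I$ with code at most $x$. Consider the complete binary tree over $(-V,V]$, which has at most $\ell$ levels. For a node $v$, let $c_v(I)$ count the codes of $I$ that lie in $v$.

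\begin{lemma}[Bounded noise]\label{lem:noise}
Let $\eps'=\eps/(2\ell^2)$ and $\delta'=\delta/(2\ell^2)$. An integer $\xi\in[-H,H]$ can be sampled in $O(H)$ steps so that adding it to an integer of sensitivity one is $(\eps',\delta')$-differentially private.
\end{lemma}

\begin{proof}
If $\delta\ge\eps$, then $\Delta\ge(\ln2)/\delta$ and $H\ge1/\delta'$. A uniform $\xi\in[H]$ suffices.

Otherwise $\Delta\ge(\ln2)/\eps$, so $1/\eps\le2T$. Choose a power of two $\Lambda\in[2/\eps',4/\eps')$. Perform $H-1$ trials with success probability $1/\Lambda$. Let $G$ count the failures before the first success, with $G=H-1$ if all fail. Output $G$ or $-1-G$ with equal probability. An outcome with $G<H-1$ has probability at most $(1-1/\Lambda)^{-1}\le e^{\eps'}$ times that of either adjacent integer. The other outcomes have total probability at most $e^{-(H-1)/\Lambda}$. This is at most $\delta'$, because
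\[
\Lambda\ln(1/\delta')=O\bigl(\ell^2\eps^{-1}(\ln(\eps/\delta)+\ell)\bigr)=O(\ell^3\Delta).\qedhere
\]
\end{proof}

\paragraph{Private summaries.}
A \emph{run} is a dyadic interval of length $H^i$ for some $i\ge1$. A dyadic interval $I$ with $|I|\ge H$ is partitioned by the longest runs it contains. We call these its \emph{pieces}; there are fewer than $H$ of them. With independent samples $\xi_{v,I}$ from Lemma~\ref{lem:noise}, define
\[
g_v(I)=\sum_{J\text{ a piece of }I}(c_v(J)-s)_+,\qquad \tilde g_v(I)=g_v(I)+\xi_{v,I}.
\]
The \emph{summary} $\Sigma_I$ lists, in order of $v$, the pairs $(v,\tilde g_v(I))$ with $\tilde g_v(I)>(s+1)H$. We call a quantity \emph{public} if the summaries and parameters determine it. Computations on public data use server memory directly and need only $O(1)$ private words.

A listed node has $g_v(I)>sH$, and at most $\ell|I|/(sH)$ nodes satisfy this inequality. Estimate $c_v(I)$ by $\tilde g_v(I)$ if $v$ is listed, and by zero otherwise. Since $0\le c_v(I)-g_v(I)\le sH$, the error is at most $(2s+2)H\le4sH$ in both cases. Let $\wh F_I(x)$ be the sum of these estimates over the at most $\ell$ maximal nodes contained in $(-V,x]$. On every execution,
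\begin{equation}\label{eq:F}
|\wh F_I(x)-F_I(x)|\le Z\qquad\text{for all }x.
\end{equation}
Binary searches in $\Sigma_I$ evaluate $\wh F_I(x)$ in $\ell^{O(1)}$ steps.

\paragraph{Searches and windows.}
We use estimates in two ways. First, suppose that $F$ is nondecreasing with $F(x)-F(x-1)\le1$, and that $\wh F$ is an integer estimate with error at most $\eta$. For an integer $R$, a \emph{crossing of $R$} is a point $x$ with $\wh F(x-1)<R\le\wh F(x)$. It satisfies $|F(x)-R|\le\eta$. Binary search finds a crossing, even if $\wh F$ is not monotone, provided that $\wh F<R$ at the left end and $\wh F\ge R$ at the right end.

Second, suppose that $\wh n(x)$ estimates, within $\eta$, the number of entries at most $x$ in a sorted array. The \emph{window} for $(x,x']$ consists of the positions of the array in $(\wh n(x)-\eta,\wh n(x')+\eta]$. Entries to its left are at most $x$, and entries to its right exceed $x'$. It contains all entries in $(x,x']$ and at most $4\eta$ others.

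A long job begins by computing its summary. An epoch job does this for all its dyadic subintervals of length at least $H$, in postorder.

\begin{lemma}[Summary construction]\label{lem:summary}
The summaries of all subintervals of a long interval $I$ can be computed in $O(|I|\log_mT)$ steps in total, with a public access pattern.
\end{lemma}

\begin{proof}
\emph{Sorting the runs.} Let $C=HZ=H^{O(1)}$. The codes of a run of length at most $C$ are sorted directly. A longer run $J$ consists of $H$ shorter runs, which are already sorted and summarized. The sum of their estimates approximates $F_J$ within $C$, and the values at $-V$ and $V$ are known exactly.

We produce the codes of ranks $j+1,\dots,j+C$ for each multiple $j$ of $C$ in turn. Take crossings $x^-$ of $j-C$ and $x^+$ of $j+2C$, using $x^-=-V$ if $j\le C$ and $x^+=V$ if $j+2C\ge|J|$. Then
\[
j-2C\le F_J(x^-)\le j,\qquad j+C\le F_J(x^+)\le j+3C.
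\]
Read the windows for $(x^-,x^+]$ in the $H$ arrays and sort their at most $9C$ entries. Let $p$ be the total number of positions to the left of the windows, which is public. Codes to the left have rank at most $j$, and codes to the right have rank greater than $j+C$. The required codes thus occupy positions $j-p+1,\dots,j-p+C$ of the result.

The searches take $H\ell^{O(1)}\le C$ steps. Since $H\ge\sqrt m$, Lemma~\ref{lem:sort} gives $O(\log_mH)$ steps per code for each run length.

\emph{Compressing a run.} Cut the sorted codes of $J$ into chunks of length $s$. For each chunk, list the at most $2\ell$ distinct nodes containing its first or last code, together with their counts within the chunk. Pad the list to length $2\ell$. To obtain these counts obliviously, sort the endpoints of the nodes with the chunk, scan, and sort back. This takes $O(s\log_mH)$ steps per chunk. Then add the counts belonging to equal nodes by a sort and a scan.

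If $c_v(J)>s$, the codes in $v$ form a contiguous block longer than a chunk. Thus $v$ contains the first or last code of every chunk it meets, and its total is exactly $c_v(J)$. Every other total is at most $s$. We therefore obtain all nonzero values $(c_v(J)-s)_+$ in a padded array of length $2\ell|J|/s$. The final sort costs $O(\ell^2|J|/s)$ steps. There are at most $\log_HT$ run lengths, so sorting and compression cost $O(\log_mT)$ steps per code altogether.

\emph{Adding noise.} For any dyadic $J$ with $|J|\ge H$, combine the arrays of its pieces by a sort and a scan to obtain all nonzero $g_v(J)$. Keep the $\lfloor\ell|J|/(sH)\rfloor$ largest entries. These include all nodes with $g_v(J)>sH$, and no other node can be listed. Add noise to each kept entry, blank those that fail the threshold, and sort by node. The output has exactly the distribution of $\Sigma_J$, padded with blanks. This phase is oblivious and takes $O(\ell^2|J|/s)$ steps, including sampling. Over all subintervals of $I$, it costs $O(|I|)$.
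\end{proof}

\paragraph{Live ranks.}
For $0\le x\le V$, let $Q_t(x)$ count the records live at time $t$ with key at most $x$. For $x>V$, set $Q_t(x)=Q_t(V)+x-V$, so that every rank is attained. The function $Q_t(x)$ is nondecreasing in $x$. It changes by at most one when $t$ or $x$ changes by one.

\begin{lemma}[Rank estimates]\label{lem:rank}
After $\ell^{O(1)}|J|/s$ further steps for each summarized interval $J$, the following holds. For every multiple $t$ of $B$, there is a public integer function $\wh Q_t$ with $\|\wh Q_t-Q_t\|_\infty\le E$. Any long job released at time $t$ or later can evaluate it in $\ell^{O(1)}$ steps after computing its own summaries.
\end{lemma}

\begin{proof}
It suffices to treat $0\le x\le V$. Put $X_J(x)=F_J(x)-2F_J(0)$. This is the number of insertions in $J$ with key at most $x$, minus the number of extraction calls in $J$. An extraction decreases $Q(x)$ exactly when $Q(x)>0$. Suppressing $x$, we get $Q_u=(Q_{u-1}+X_{\{u\}})_+$.

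For $J=(a,b]$, let $L_J=\max_{a\le u\le b}X_{(u,b]}$. Let $J_0,J_1$ be the halves of $J$. Unrolling the recurrence and splitting the maximum give
\[
Q_b=\max\{Q_a+X_J,\ L_J\},\qquad L_J=\max\{L_{J_0}+X_{J_1},\ L_{J_1}\}.
\]
By~\eqref{eq:F}, the estimate $\wh X_J(x)=\wh F_J(x)-2\wh F_J(0)$ has error at most $3Z$. Set $\wh L_J=0$ when $|J|=H$, and otherwise use the second identity with estimates. The error of $\wh L_J$ is at most $H+3\ell Z$.

A listed node contributes to $\wh F(x)$ for an interval of values $x$. Hence $\wh L_J$ is a step function with at most two breakpoints per entry of the summaries inside $J$. There are $O(\ell^2|J|/(sH))$ such entries, so $\wh L_J$ can be tabulated from its halves within the stated time.

Set $\wh Q_0=Q_0$. For $t>0$, partition $(0,t]$ into its last epoch and the maximal long intervals mature at $t$. Such a maximal interval $J$ ends in $(t-3|J|,t-|J|]$, so there are at most two of each length. Apply the first identity with estimates along these at most $2\ell+1$ intervals. The resulting error is $O(\ell Z)\le E$, and all tables used are available.
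\end{proof}

For a positive multiple $R$ of $B$, let $q_t(R)$ be the crossing of $R$ found by binary search in $[0,V+R+E]$, using the exact value $\wh Q_t(0)=0$. Set $q_t(0)=0$. Then
\begin{equation}\label{eq:q}
|Q_t(q_t(R))-R|\le E.
\end{equation}
Since $B>2E$, the key $q_t(R)$ increases strictly with $R$.

\subsection{Tiles and Sheets}\label{sec:sheets}

\paragraph{Bands and rows.}
For a long interval $J=(a,b]$, set $x_J=0$ if $J$ is an epoch, and $x_J=q_a(16|J|)$ otherwise. This definition also applies when $b$ lies in the future. Let $J^+$ be the dyadic parent of $J$. From~\eqref{eq:q},
\begin{align}
Q_u(x_J)&\ge16|J|-E-(u-a)&&\text{if $|J|>B$ and $u\ge a$,}\label{eq:low}\\
30|J|-E\le Q_u(x_{J^+})&\le34|J|+E&&\text{if $a\le u\le b$.}\label{eq:high}
\end{align}
As $Q_a(x_J)\le16|J|+E$, we have $x_J<x_{J^+}$. The \emph{band} of $J$ is the key range $K_J=(x_J,x_{J^+}]$. The bands of the long intervals containing a given operation partition the positive integers. Consequently, for each $y\ge1$, the intervals $J$ with $y\in K_J$ partition time. We call this partition the \emph{row} of $y$.

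\paragraph{Slabs.}
Each completed long interval $I=(a,t]$ has a key range $S_I$, called its \emph{slab}, and an extended range $S_I^*$. Put $\omega_I=\max\{B,32|I|/\ell\}$. For an epoch, set
\[
S_I=S_I^*=(0,q_t(44B)].
\]
This contains $K_I$ by~\eqref{eq:high}. For $|I|>B$, cut the rank range $(12|I|,44|I|]$ into at most $\ell$ parts $(R,R']$ of length $\omega_I$. The corresponding key ranges $(q_t(R),q_t(R')]$ cover $K_I$, by~\eqref{eq:q}--\eqref{eq:high}. We choose one part and set
\[
S_I=(q_t(R),q_t(R')],\qquad S_I^*=(q_t(R-8B),q_t(R')].
\]

The choice uses weights on $[V']$, where $V'=V+45T$, all initially $1$. The epoch job released at time $t$ processes all long intervals ending at $t$, one after another. For $|I|>B$, it chooses the part that maximizes the weight of $K_I\cap S_I$. For every $I$, it then resets each weight in $K_I\cap S_I$ to $1$ and multiplies each weight in $K_I\setminus S_I$ by $1+1/\ell$.

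\begin{lemma}[Short walks]\label{lem:weights}
There is $\kappa=O(\ell^2)$ such that, for every $y\in[V']$, at most $\kappa$ consecutive processed intervals $J$ in the row of $y$ have $y\notin S_J$. Processing an interval is a public computation of $\ell^{O(1)}$ steps.
\end{lemma}

\begin{proof}
The set $K_I\cap S_I$ carries at least a $1/\ell$ fraction of the weight of $K_I$. Since $(1-1/\ell)(1+1/\ell)\le1$, an update increases the total weight by at most $V'$. There are at most $2T$ updates, so no weight exceeds $(2T+1)V'$. After $k$ consecutive intervals as in the statement, $y$ has weight at least $(1+1/\ell)^k\ge2^{k/\ell}$. Thus $k=O(\ell^2)$.

A lazily allocated segment tree supports range sum, range assignment, and range multiplication with $O(\ell)$ arithmetic operations. Its numbers have polynomial magnitude and denominators dividing $\ell^\kappa$. Exact arithmetic on them takes $\ell^{O(1)}$ steps.
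\end{proof}

\paragraph{Stored arrays.}
After its summaries and slab are known, the job of $I=(a,t]$ builds the following sorted arrays.
\begin{itemize}[leftmargin=*]
\item If $I$ is an epoch, its \emph{base array} contains all records inserted during $I$.
\item If $|I|>B$, its \emph{tile} contains the records inserted during $I$ with keys in $K_I^*=(q_a(12|I|),x_{I^+}]$.
\item In both cases, its \emph{sheet} contains the records live at time $t$ with keys in $S_I^*$.
\end{itemize}
The number of keys at most $x$ in any of these arrays is a difference of two values of $F_I$ or of $Q_t$. It therefore has a public estimate with error at most $2E$. To \emph{fetch} a key range from an array, we copy its window and blank the entries outside the range. This reads at most $8E$ entries besides those in the range.

A base array is obtained by sorting part of the log. A tile is obtained by fetching $K_I^*$ from the base array of every epoch in $I$ and sorting the result. The sheet is built as follows, with $t_0=\max\{0,t-4|I|\}$.
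\begin{enumerate}[leftmargin=*,label=(\arabic*)]
\item Fetch $S_I^*$ from the base array of every epoch in $(t_0,t]$.
\item Cut $S_I^*$ at the keys $q_t(iB)$ into $O(\omega_I/B)$ \emph{cells}. If $t_0>0$, then for each cell $Y=(y^-,y]$, walk backwards along the row of $y$, starting at the interval containing operation $t_0$. At an interval $J$ with $y\in S_J$, fetch $Y$ from the sheet of $J$ and stop. At an interval with $y\notin S_J$, fetch $Y$ from its tile and continue, unless time $0$ has been reached.
\item Sort the fetched entries. If $I$ is an epoch, include markers for the at most $4B$ keys extracted in $(t_0,t]$, padded to length $4B$. In one scan, blank all duplicates, markers, and records matching a marker. Sort again.
\end{enumerate}
A walk always stops at an epoch, since there $K_J\subseteq S_J$. Thus it never asks for the tile of an epoch.

By~\eqref{eq:q}, the sheet of an epoch contains the $43B$ smallest live records, or all live records if there are fewer. Its first $3B$ slots form $D_B(t)$.

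\section{Analysis}\label{sec:analysis}

We prove Theorem~\ref{thm:main} by checking correctness, privacy, and resources in turn.

\subsection{Correctness}

Given the deadlines, Section~\ref{sec:ops} shows that correct snapshots $D_B(t)$ yield exact answers. It remains to verify the sheets. We argue by induction on the release time.

\begin{lemma}[Sheet construction]\label{lem:sheet}
Every interval visited in step (2) is mature at $t$, and each walk visits at most $\kappa+1$ intervals. The procedure outputs exactly the records live at time $t$ with keys in $S_I^*$. A fetched record can fail to be live at time $t$ only if $I$ is an epoch and the record was extracted in $(t_0,t]$.
\end{lemma}

\begin{proof}
Fix a cell $Y=(y^-,y]$. By~\eqref{eq:q}, $Q_t(y)\le44|I|+E$.

\emph{The arrays exist.} A visited interval $J=(a_J,b_J]$ has $a_J<t_0=t-4|I|$. If it were not mature, then $4|I|<t-a_J<2|J|$, and so $|J|\ge4|I|$. Since $y>x_J$, inequality~\eqref{eq:low} would give $Q_t(y)\ge14|J|-E\ge56|I|-E$, a contradiction. Lemma~\ref{lem:weights} now bounds the length of the walk.

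\emph{Recent extractions.} Suppose $|I|>B$, and let $z$ be the lower endpoint of $S_I^*$. If operation $u\in(t_0,t]$ extracted a key in $S_I^*$, then $Q_u(z)=0$ and $Q_t(z)\le4|I|$. But
\[
Q_t(z)\ge12|I|-8B-E\ge8|I|-E.
\]
Hence no such extraction occurs. If $I$ is an epoch, at most $4B$ occur.

Let $\mu_u=Q_u(y)-Q_u(y^-)$. This quantity decreases only when a key in $Y$ is extracted, and $\mu_t\le B+2E\le2B$. It follows that $\mu_u\le6B$ for $u\in[t_0,t]$.

\emph{Earlier extractions.} Let $r$ be the end of the interval whose sheet the walk reads, or $0$ if there is none. We claim that no key in $Y$ is extracted in $(r,t_0]$. Otherwise, let $u$ be the last such extraction. Then $Q_u(y^-)=0$, so $Q_u(y)=\mu_u\le\mu_{t_0}\le6B$. By~\eqref{eq:low}, the interval containing $u$ in the row of $y$ must be an epoch. The walk cannot pass that epoch, so $r\ge u$, a contradiction. The claim gives
\[
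\mu_u\le6B\qquad\text{for all }u\in[r,t].
\]

\emph{The arrays cover the cell.} Suppose the walk reads the sheet of $J$, so that $y\in S_J$. If $J$ is an epoch, then $Y\subseteq S_J^*$ immediately. Otherwise $S_J=(q_r(R),q_r(R')]$, and
\[
Q_r(y^-)\ge R-E-6B>R-8B+E\ge Q_r(q_r(R-8B)).
\]
Again $Y\subseteq S_J^*$. If the walk reads the tile of $J$, then $|J|\ge2B$ and $a_J\in[r,t]$. Thus
\[
Q_{a_J}(y^-)\ge16|J|-E-6B>12|J|+E,
\]
and $Y\subseteq K_J^*$.

\emph{The output is exact.} Take a record with key in $Y$ that is live at time $t$. If it was inserted by time $r$, it is fetched from the sheet. If it was inserted in $(r,t_0]$, it is fetched from a tile. If it was inserted after $t_0$, step (1) fetches it.

Conversely, a fetched record with key in $Y$ was live at time $r$, or was inserted after $r$ or after $t_0$. If it is no longer live, the claim places its extraction in $(t_0,t]$. This can happen only when $I$ is an epoch, and then step (3) removes the record.
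\end{proof}

\subsection{Privacy Analysis}

\begin{lemma}\label{lem:privacy}
The queue is $(\eps,\delta)$-DO.
\end{lemma}

\begin{proof}
If $B>T$, the trace depends only on the number of operations. Otherwise, consider the summaries of all dyadic intervals of length at least $H$ within the input sequence.

Changing one operation changes at most one code. That operation lies in at most $\ell$ summarized intervals, and in one piece of each. Within a piece, at most $2\ell$ counts change, each by one. The map $z\mapsto(z-s)_+$ is $1$-Lipschitz. Hence at most $2\ell^2$ of the values $g_v(I)$ change, each by at most one. These values depend only on the input and not on earlier noise. Lemma~\ref{lem:noise}, composition, and postprocessing show that the family of summaries is $(\eps,\delta)$-differentially private.

Each job consists of public computations and of oblivious scans, selections, and sorts on arrays with public lengths and addresses. Its sequence of steps is therefore public. The scheduler counts steps, so the operation in which each probe occurs is public too. The log and the private queues use fixed addresses. The whole trace is thus a function of the summaries.
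\end{proof}

\subsection{Work and Space Bounds}

\begin{lemma}[Resource bounds]\label{lem:resources}
The hypothesis of Lemma~\ref{lem:schedule} holds on every execution with $W=O(\log_mT+\log(B/m))$. The queue uses $O(m)$ private words and $O(T)$ server words.
\end{lemma}

\begin{proof}
Fix a dyadic interval $I$ and sum over the jobs of its subintervals $J$. Short jobs cost $O(|I|)$ for each of at most $\log(B/m)$ lengths. Base arrays, summaries, rank tables, and slab choices cost $O(|I|\log_mT)$, by Lemmas~\ref{lem:sort}, \ref{lem:summary}, \ref{lem:rank}, and~\ref{lem:weights}. Locating a window takes $\ell^{O(1)}\le E$ steps. This includes finding the next interval of a walk, by testing the at most $\ell$ possible lengths. Each fetch thus has overhead $O(E)$.

\emph{Tiles.} If a record with key $k$, inserted by operation $u$, belongs to the tile of $J$, then~\eqref{eq:q} and~\eqref{eq:high} give $10|J|<Q_u(k)<35|J|$. It therefore belongs to at most two tiles. The overhead for the tile of $J$ is $O(E|J|/B)=O(|J|/s)$. Hence the tiles inside $I$ involve $O(|I|)$ entries in total.

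\emph{Sheets.} For the sheet of $J$, each of steps (1) and (2) fetches a record at most once. By Lemma~\ref{lem:sheet} and~\eqref{eq:q}, they fetch $O(\omega_J)$ records. Their overheads are $O(|J|/s)$ and $O((\omega_J/B)\kappa E)$, both of which are $O(\omega_J)$. Moreover,
\[
\sum_{J\subseteq I\text{ long}}\omega_J\le\sum_{J\subseteq I\text{ long}}\bigl(B+32|J|/\ell\bigr)=O(|I|).
\]
Sorting all tile and sheet entries costs $O(|I|\log_mT)$ steps.

\emph{Space.} Private memory holds one running job and $O(1)$ private queues. By the same sums, the log, base arrays, tiles, and sheets occupy $O(T)$ server words. So do the compressed runs and all public tables. Arrays of variable length are allocated by a public counter.

The other arrays reuse their space. A snapshot $D_\tau(t)$ is not needed after time $t+2\tau$. The sorted codes of a run are discarded once the next larger run has been sorted, so runs of length $H^i$ occupy $O(\min\{T,H^{i+1}\})$ words. A job needs workspace linear in its length, and at most one job of each length is unfinished. Each of these totals is $O(T)$. Memory is initialized only when it is first used.
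\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:schedule} and~\ref{lem:sheet}--\ref{lem:resources} give an exact $(\eps,\delta)$-DO queue with $O(W)$ steps per operation. Payloads are only copied, moved, or discarded.

Either $m=B\ge\sqrt M$ or $m=\Theta(M)$. Hence $W=O(\log_MT+\log^+(B/M))$. For a constant $c$, we have $B=O(\max\{\Delta,\sqrt M\}\log^cT)$. The term $\log^+(\log^cT/\sqrt M)$ is nonzero only if $M<\log^{2c}T$. In that case it is $O(\log\log T)=O(\log_MT)$. This proves the probe bound.

For $M\le\log^{O(1)}T$, each step takes constant time. The $O(\log w)$ setup of the constants used in Lemma~\ref{lem:sets} then fits within the bound for the first operation.
\end{proof}

\section{Lower Bounds}

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $U\ge T$, $2\le M\le T/5$, $0<\eps\le1$, and $\delta=o(1)$. Consider an exact online $(\eps,\delta)$-DO priority queue in the balls-and-bins model with $M$ private words.
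\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Some sequence of at most $T$ operations costs $\Omega(T\Gamma)$ probes in expectation.
\item Let $\rho=\eps+\delta$, and suppose $T^{-\gamma}\le\rho\le1/8$ for a constant $\gamma<1$. Then some sequence of at most $T$ operations costs $\Omega\bigl(T\log^+\frac{\log T}{\rho M}\bigr)$ probes in expectation.
\end{enumerate}
\end{theorem}

One term is already known. Guo, Hong, and Li~\cite[Theorem 6.1]{GHL} prove the following in this model. If $2\le n\le T/2$, $M\le n/2$, $U\ge n$, $\eps=O(1)$, and $\delta=o(1)$, then some sequence of $2n$ operations costs $\Omega(n\log n/\log(M+2))$ expected probes. Taking $n=\lfloor T/2\rfloor$ gives $\Omega(T\log_MT)$. In particular, additive losses of $O(T)$ below are harmless.

\subsection{Transfer Under a Fixed Trace}

We give every insertion a distinct payload, determined by its index. The \emph{transfer} of an interval of even length is the number of reads in its second half whose cell was last written in its first half. It is a function of the trace. In a hierarchy of intervals obtained by repeated halving, each read is counted at most once.

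\begin{lemma}\label{lem:transfer}
If $k$ records are inserted in the first half of an interval and extracted in its second half, then its transfer is at least $k-M$.
\end{lemma}

\begin{proof}
At least $k-M$ of the payloads are absent from private memory at the midpoint. Each must be read from the server during the second half. Consider its first such read. The client has not held the payload since the midpoint, and did not hold it before its insertion. The cell was therefore last written in the first half. Distinct payloads give distinct reads.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Let $\sigma$ consist of $T$ extractions. Fix a power of two $n\in[2M,\Delta/2]$ and a dyadic interval of length $2n$ in $(0,T]$. Obtain $\sigma'$ by replacing the operations in its first half with insertions. Let $A$ be the event that its transfer is less than $n/2$. By Lemma~\ref{lem:transfer}, $A$ has probability zero on $\sigma'$.

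If $\delta=0$, then $A$ also has probability zero on $\sigma$. Otherwise, applying the privacy inequality $n$ times gives
\[
\Pr[\view(\sigma)\in A]\le\delta\sum_{i=0}^{n-1}e^{i\eps}\le\frac\delta\eps(e^{n\eps}-1)\le\frac\delta\eps\bigl(\sqrt{1+\eps/\delta}-1\bigr)\le\frac12.
\]
The expected transfer on $\sigma$ is thus at least $n/4$. There are at least $T/(4n)$ such intervals for each $n$, and at least $\log(\Delta/M)-3$ choices of $n$. Hence $\sigma$ costs at least $\frac T{16}(\log(\Delta/M)-3)$ expected probes. Together with the bound of~\cite{GHL}, this proves (i).
\end{proof}

\subsection{A Hidden Offset}

Let $b$ be the largest power of two at most $1/(8\rho)$. The traces of neighbors have statistical distance at most $1-e^{-\eps}+\delta\le\rho$. Changing $2b$ operations therefore changes the trace distribution by at most $1/4$.

Take a complete binary tree of even height $h$, and assign an independent uniform bit to every node other than the root. For a leaf $i$, let $z_i\in[0,h]$ be the sum of the bits on its path. Let $n$ be the power of two in $[hb,2hb)$, and put $N=2^h(n+2b)$.

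The input first inserts a \emph{reservoir} of $N$ records with priorities $2,4,\dots,2N$. It then follows a depth-first traversal of the tree. An \emph{idle} operation inserts priority $2N+1$. A node with bit $0$ performs $b$ extractions on entry and $b$ idle operations on exit. A node with bit $1$ does the opposite. Between its entry and exit, each leaf performs a \emph{test}, which removes exactly $n$ reservoir records. The number of reservoir records removed before test $i$ is thus $p_i-bz_i$, where $p_i\ge hb$ does not depend on the bits.

Test $i$ has $n$ rounds, followed by $n$ further extractions. Each round inserts priority $2(p_i-hb/2)+1$ and then extracts. At the start of the test, the number of live records of smaller priority is
\[
\lambda_i=b(z_i-h/2)_+\le n/2.
\]
The record inserted in round $r$ is therefore removed by extraction $r+\lambda_i$ of the test. The test removes all its own records and $n$ reservoir records, as required. Idle records are never extracted.

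Flipping one bit changes only the $2b$ operations at the entry and exit of its node. Choose the largest even $h$ for which the input has at most $T$ operations. Its length is then $\Theta(2^hn)=\Theta(T)$, all priorities are at most $T$, and $h=\Theta(\log T)$ because $b\le T^\gamma$.

For a trace and a leaf $i$, let $C_i\subseteq[0,h]$ be the set of values of $z_i$ over all bit assignments under which the trace has positive probability. Almost surely, it contains the actual $z_i$. Let $\beta_i$ be the largest integer such that $z_i,z_i+1,\dots,z_i+\beta_i$ all belong to $C_i$.

\begin{lemma}\label{lem:slack}
For a uniformly random leaf $i$, we have $\Ex[\beta_i]\ge3h/16$.
\end{lemma}

\begin{proof}
For a node $v$, let $\beta_v$ be the minimum of $\beta_i$ over the leaves below it. Let $v_0,v_1$ be the children of $v$, and fix all bits except that of $v_0$. Couple the executions for the two values of this bit so that their traces agree with probability at least $3/4$.

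When the traces agree, so do all sets $C_i$. Raising the bit increases $z_i$ by one for every leaf below $v_0$, and both values belong to $C_i$. It therefore decreases $\beta_{v_0}$ by exactly one, while $\beta_{v_1}$ is unchanged. At least one of the two executions has $\beta_{v_0}\ne\beta_{v_1}$. Hence $\Pr[\beta_{v_0}\ne\beta_{v_1}]\ge3/8$, and
\[
\Ex[\beta_v]=\tfrac12\Ex[\beta_{v_0}+\beta_{v_1}]-\tfrac12\Ex|\beta_{v_0}-\beta_{v_1}|\le\tfrac12\Ex[\beta_{v_0}+\beta_{v_1}]-\tfrac3{16}.
\]
Apply this at all $h$ levels, and use that the value at the root is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Since $\beta_i\le h$, Lemma~\ref{lem:slack} gives $\Pr[\beta_i\ge h/8]\ge1/16$ for a random leaf. Chebyshev's inequality gives $\Pr[|z_i-h/2|\ge3\sqrt h]\le1/36$. For large $T$, with probability at least $1/32$, the set $C_i$ thus contains every integer in $[h/2+3\sqrt h,\ h/2+h/9]$.

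On this event, take any $j$ with $\max\{3\sqrt h,2M/b\}\le2^j\le h/9$, and put $\lambda=b2^j$. The observed trace also occurs on an input with $\lambda_i=\lambda$. Divide the rounds of test $i$ into blocks of $2\lambda$. On that input, the $\lambda$ records inserted in the first half of a block are extracted in its second half. By Lemma~\ref{lem:transfer}, each block has transfer at least $\lambda/2$. This accounts for $n/4$ reads of the observed trace.

Different values of $j$ account for different reads, and there are at least $\min\{\frac12\log h,\log(hb/M)\}-O(1)$ of them. Summing over the leaves and fixing the bits, we obtain an input with expected cost
\[
\Omega\bigl(T\min\{\log h,\log^+(hb/M)\}\bigr)-O(T).
\]
Recall that $hb=\Theta(\rho^{-1}\log T)$. If $M\ge b$, the minimum equals $\log^+(hb/M)$, and (ii) follows. If $M<b$, it equals $\log h$. In this case, $\ln(1+x)\ge x/(1+x)$ gives $\Delta\ge1/\rho\ge b$, so part (i) supplies the bound $\Omega(T\log(b/M))$. The larger of the two bounds is $\Omega(T\log(hb/M))$.
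\end{proof}

\begin{corollary}[Optimal cost with opaque payloads]
Assume the parameter ranges of Theorems~\ref{thm:main} and~\ref{thm:lower}. The optimal number of probes per operation, whether expected amortized or worst case, lies between $\Omega(\Gamma)$ and $O(\Gamma+\log\log T)$. It is $\Theta(\Gamma)$ if
\[
M\le T^{1/\log\log T},\qquad\text{or}\qquad M\le\Delta/\log T,\qquad\text{or}\qquad M\ge\Delta\log^cT.
\]
For $\eps=\delta=1/M=T^{-1/2}$, it is $\Theta(\log\log T)$, whereas $\Gamma=2$. For $M\le\log^{O(1)}T$, the optimal total work is also $\Theta(\Gamma)$.
\end{corollary}

\begin{proof}
The bound of Theorem~\ref{thm:main} is $O(\Gamma+\log\log T)$. In the first two cases, $\Gamma\ge\log\log T$. In the third, the second term of that bound vanishes. The lower bounds are parts (i) and (ii) of Theorem~\ref{thm:lower}.
\end{proof}

\section{Related Work and Discussions}

\paragraph{Differential obliviousness.}
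The closest work is that of Guo, Hong, and Li~\cite{GHL}. From it we take the model, the use of bounded noise and thresholds on counts of past insertions, the reflection argument for live ranks, and the $\Omega(\log_MT)$ lower bound. Merging guided by private counts goes back to Chan et al.~\cite{CCMS}, and dyadic noise to work on continual counting~\cite{DNPR,CSS}. Komargodski and Shi~\cite{KS} obtain doubly logarithmic overhead for DO Turing machines, stacks, and queues.

\paragraph{Priority queues.}
Grouping insertions by their approximate rank, so that only $O(1)$ records are sorted per operation, comes from Thorup's reduction of priority queues to sorting~\cite{Thorup}. Wei and Yi~\cite{WY} adapt it to external memory. Our tiles and sheets implement this idea with approximate ranks and immutable arrays. The short jobs are a snapshot version of the selection hierarchy of Thie{\ss}en and Vahrenhold~\cite{TV}. The scheduler is rate-monotonic scheduling~\cite{LL}, and Lemma~\ref{lem:weights} is an instance of the standard exponential potential method.

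\paragraph{Lower-bound techniques.}
Lemma~\ref{lem:transfer} is the balls-and-bins form of information transfer~\cite{PD}, which Jacob, Larsen, and Nielsen~\cite{JLN} apply to fully oblivious queues. Combining exactness with group privacy follows~\cite{CCMS}. Bairaktari, Dahl, and Larsen~\cite{BDL} prove lower bounds for continual counting by accumulating differences between sibling extrema along a tree. Lemma~\ref{lem:slack} applies the same kind of recursion to the set of offsets consistent with a trace.

\section{Conclusion}

An exact DO priority queue with opaque payloads pays $\log_MT$ probes per operation to hide the order of its records, and $\log^+(\Delta/M)$ to serve the inputs that privacy makes indistinguishable. Both costs can be met in the worst case, up to a polylogarithmic factor in $\Delta$. This answers the questions of~\cite{GHL} on private memory and worst-case cost.

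Two problems remain. The first is the exact cost when $M>T^{1/\log\log T}$ and $M$ is within a polylogarithmic factor of $\Delta$. There our bounds may differ by an additive $O(\log\log T)$, and Theorem~\ref{thm:lower}(ii) shows that $\Gamma$ alone is not the answer. The second, also raised in~\cite{GHL}, is the cost when payloads may be encoded jointly.

\appendix
\section{Explicit oblivious sorting}\label{app:sort}

We use the Margulis--Gabber--Galil graph on $\mathbb Z_r^2$. For every $r$, it is an undirected $8$-regular multigraph given by eight explicit affine permutations. The nontrivial eigenvalues of its normalized adjacency matrix have absolute value at most $5\sqrt2/8$; see~\cite[Section 8]{HLW}.

\begin{proof}[Proof of Lemma~\ref{lem:sort}]
Pad $n$ to a power of two and break ties by position. Arrays of length at most $m$ are sorted privately. It suffices to split a longer array by rank into $k$ equal parts in $O(n)$ steps, for a power of two $k=m^{\Theta(1)}$ with $k\ge2$. We then repeat on the parts.

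If $m$ is below an absolute constant, use $k=2$ and Lemma~\ref{lem:select}. Otherwise, for a given $k$, let $j$ be least with $(5\sqrt2/8)^j\le1/(4k)$, and put $d=8^j=k^{O(1)}$. Choose the largest power of two $k$ with $\max\{k^3,kd\}\le m$.

\emph{Finding the splitters.} Sort groups of $k^3$ entries privately, and sample every $k$th entry of each group. A sampled entry of rank $r$ in the sample has rank in $[kr,kr+n/k^2)$ in the array. For $0<i<k$, take the samples of ranks $in/k^2-n/k^3$ and $in/k^2$. They bound a half-open bracket that contains the entry of rank $in/k$ and at most $2n/k^2$ entries in all. Since the sample has length $n/k$, selection finds all brackets in $O(n)$ steps.

With the brackets in private memory, one scan computes their exact ranks and marks the at most $2n/k$ entries inside them. Compact a copy of the marked entries into $2n/k$ slots. Each splitter has a privately known rank $r$ in this array. To select it obliviously, append $2n/k-r$ copies of $-\infty$ and $r$ copies of $+\infty$, and take the largest of the $2n/k$ smallest entries. The $k-1$ selections cost $O(n)$ steps. A further scan gives each entry a \emph{color} in $[k]$ that names its part.

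\emph{Distributing the colors.} Place the entries in $N$ groups of $kd$ slots, where $N$ is a power of four and $n\le Nkd<4n$. We work in rounds, with the invariant that each color has at most $dN$ remaining entries.

The $j$th power of the graph on $N$ vertices is given by $d$ permutations $\pi_0,\dots,\pi_{d-1}$. Their values at a vertex can be listed in $O(d)$ steps. Let $P$ be its normalized adjacency matrix. Sort each group $v$ by color, and send the $k$ slots congruent to $i$ modulo $d$ to the $i$th block of $k$ slots in the new group $\pi_i(v)$.

Fix a color, and let $f(v)\le kd$ count its entries in the old group $v$. The mean $\bar f$ is at most $d$. These entries are consecutive after sorting, so each permutation carries at most $f(v)/d+1$ of them. The new group $u$ therefore receives at most $(Pf)(u)+d$ entries of this color. Each group now writes exactly $2d$ slots to the output array of each color, moving as many entries of that color as fit and padding with blanks. The number of entries of the fixed color left behind is at most
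\[
\sum_u\bigl((Pf)(u)-d\bigr)_+\le\|Pf-\bar f\|_1\le\sqrt N\cdot\frac{\|f\|_2}{4k}\le\frac{dN}4.
\]
Compact the remaining entries into $N/4$ groups, which restores the invariant. When $N=1$, nothing is left behind.

The rounds shrink geometrically, so they take $O(n)$ steps and write $O(n/k)$ slots per color. Compacting each output array completes the split. All addresses depend only on $n$ and $m$. The algorithm uses $O(m)$ private words and $O(n)$ server words.
\end{proof}

\end{document}
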